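\documentclass[12pt,a4paper]{amsart}

\usepackage[a4paper, total={6in, 23.7cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oo}{\overline{\Omega}}
\newcommand{\oV}{\overline{V}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bC}{\boldsymbol{C}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bM}{\boldsymbol{M}}
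\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title[Reaction-diffusion-ODE systems]{A short proof of existence and stability\\ of discontinuous stationary solutions\\ to reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cygan, Marciniak-Czochra, Karch and Suzuki showed that a system of $n$ ordinary differential equations coupled with one reaction-diffusion equation has stable discontinuous stationary solutions, obtained from a stable constant state by changing the branch of a nullcline on a set of small measure. We give a short proof of their existence, linear stability and nonlinear stability theorems. Existence follows from one application of the implicit function theorem. Both stability theorems follow from a single decay estimate, proved by three uses of the variation of constants formula and with no spectral analysis of the linearisation at the discontinuous solution. The hypotheses are weaker than the original ones, and the constants do not depend on the small set.
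\end{abstract}

\maketitle

\section{Introduction}

We study the reaction-diffusion-ODE system
\begin{equation}\label{eq:sys}
\begin{aligned}
\bu_t&=\bff(\bu,v), && x\in\Omega,\quad t>0,\\
v_t&=\gamma\Delta v+g(\bu,v), && x\in\Omega,\quad t>0,\\
\partial_\nu v&=0, && x\in\partial\Omega,\quad t>0,
\end{aligned}
\end{equation}
for $\bu(x,t)\in\R^n$ and $v(x,t)\in\R$. Here $\gamma>0$, the nonlinearity $\bF=(\bff,g)$ belongs to $C^1(\R^{n+1},\R^{n+1})$, and $\Omega\subset\R^N$, $N\geq1$, is a bounded connected open set with $C^2$-boundary.

At a stationary solution $(\bU,V)$, the first equation becomes the pointwise constraint $\bff(\bU,V)=0$. If this constraint has several branches, then $\bU$ may jump from one to another. Solutions of this kind were studied for particular models in \cite{MTH,W,HMT,KMT}, while solutions which stay on one smooth branch are the subject of the instability results in \cite{CMKS1}.

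The general theory is due to Cygan, Marciniak-Czochra, Karch and Suzuki \cite{CMKS}. They start from a constant solution and change the branch on a set $\Omega_2$ of small measure. They prove that the resulting stationary solution exists, that it is linearly stable in $L^p$, and that it is nonlinearly stable in $L^\infty$ \cite[Thms.~2.6, 2.11 and 2.13]{CMKS}. Their proof of stability uses a description of the spectrum of the linearised operator from \cite{CMKS1}, resolvent estimates for large $\gamma$, the theory of analytic semigroups, and a chain of lemmas leading from $L^p$ to $L^\infty$ under the condition $g_v<0$. Kowall, Marciniak-Czochra and M\"unnich \cite{KMM} later proved a linearisation principle for all bounded stationary solutions, which makes the condition $g_v<0$ unnecessary. It rests on a further analysis of the spectrum and of the semigroup in $L^\infty$, and it takes the negativity of the spectral bound as a hypothesis. The results of \cite{CMKS} are applied to classical models in \cite{CMK}, and the construction is extended to several diffusing components in \cite{MCAM}.

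The purpose of this note is to prove the three theorems of \cite{CMKS} directly. For existence, we treat the characteristic function of $\Omega_2$ as a small parameter in $L^q(\Omega)$. For stability, we make three observations about a perturbation $(\bphi,\psi)$ of $(\bU,V)$.
\begin{enumerate}
\item The ordinary differential equations bound $\bphi$ by $\psi$ in $L^\infty$.
\item The heat flow over a short time bounds $\psi$ in $L^\infty$ by its $L^2$-norm, up to a small error.
\item In $L^2$, the perturbation solves the linearisation at the \emph{constant} state, up to an error which is small because $|\Omega_2|$ is small.
\end{enumerate}
These three bounds close, and they apply equally to the linear and to the nonlinear problem. We use no result from \cite{CMKS1,CMKS,KMM}.

The idea that a change of branch on a small set is a small perturbation in an integral norm comes from \cite{CMKS}. Testing a constant state one Fourier mode at a time is classical, see Casten and Holland \cite{CH}. Passing from $L^2$-decay to $L^\infty$-decay by the Duhamel formula is also a known strategy, used for instance by Guo \cite{G} in kinetic theory. Our contribution is the combination (1)--(3), which replaces both the spectral analysis and the linearisation principle.

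Section~\ref{sec:main} contains the statements. The stationary solutions are constructed in Section~\ref{sec:constr}. The decay estimate and linear stability are proved in Section~\ref{sec:lin}, and nonlinear stability in Section~\ref{sec:nonlin}. Two examples in Section~\ref{sec:ex} illustrate the hypotheses.

\subsection*{Notation.}
Vectors and matrices are printed in bold, and $|\cdot|$ is the Euclidean norm, the associated operator norm, or the Lebesgue measure. The largest real part of an eigenvalue of a matrix $\bM$ is $s(\bM)$, and $\bE={\rm diag}(0,\dots,0,1)$ is of size $n+1$. We write $\|\cdot\|_p$ for the norm of scalar or vector functions in $L^p(\Omega)$, and $W^{2,p}_\nu(\Omega)=\{v\in W^{2,p}(\Omega):\partial_\nu v=0\text{ on }\partial\Omega\}$. The Neumann Laplacian is $\Delta_\nu$. The eigenvalues of $-\Delta_\nu$ are $0=\mu_0<\mu_1\leq\mu_2\leq\dots\to\infty$, and the corresponding eigenfunctions $\Phi_k$ form an orthonormal basis of $L^2(\Omega)$. We use two textbook facts about this operator.
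\begin{itemize}
\item[(E)] For $1<p<\infty$, the map $1-\Delta_\nu:W^{2,p}_\nu(\Omega)\to L^p(\Omega)$ is an isomorphism \cite[Sec.~2.4.2]{Gr}.
\item[(H)] For $t>0$, the operator $e^{t\Delta_\nu}$ is a contraction in $L^p(\Omega)$ for $1\leq p\leq\infty$, and it is bounded from $L^2(\Omega)$ to $L^\infty(\Omega)$ \cite[Secs.~1.3, 1.4 and 2.4]{D}.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Stationary solutions}
By a \emph{stationary solution} we mean a pair $\bZ=(\bU,V)\in L^\infty(\Omega)^{n+1}$ with $V\in W^{1,2}(\Omega)$ such that
\begin{equation}\label{eq:stat}
\bff(\bU,V)=0,\qquad \gamma\Delta_\nu V+g(\bU,V)=0,
\end{equation}
the first equation holding almost everywhere and the second one weakly. Throughout, $\Omega_2\subset\Omega$ is a measurable set and $\Omega_1=\Omega\setminus\Omega_2$.

\begin{assumption}\label{ass:branch}
There are an open interval $\V$, a point $\oV\in\V$ and functions $\bk_1,\bk_2\in C^1(\V,\R^n)$ such that
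\[
\bff(\bk_i(y),y)=0\ \ (y\in\V,\ i=1,2),\qquad g(\bk_1(\oV),\oV)=0,\qquad \bk_1(\oV)\neq\bk_2(\oV).
\]
\end{assumption}

For $i=1,2$, we put
\[
\bZ_i=(\bk_i(\oV),\oV),\qquad
\bM_i=\bF'(\bZ_i)=\begin{pmatrix}\bA_i&\bB_i\\ \bC_i&d_i\end{pmatrix},\qquad \bA_i=\bff_{\bu}(\bZ_i).
\]
Thus $\bZ_1$ is a constant stationary solution, whereas $\bZ_2$ need not be one.

\subsection{Existence of discontinuous stationary solutions}

\begin{assumption}\label{ass:nondeg}
We have $\det\bA_1\neq0$ and $\det\bM_1/\det\bA_1\neq\gamma\mu_k$ for all $k\geq0$.
\end{assumption}

\begin{theorem}[Existence]\label{thm:ex}
Let Assumptions \ref{ass:branch} and \ref{ass:nondeg} hold. There are $\varepsilon_0,\Lambda>0$, depending only on $\bk_1,\bk_2$ and $\oV$, with the following property. For each $\varepsilon\in(0,\varepsilon_0)$ there is $\delta>0$ such that, whenever $|\Omega_2|<\delta$, problem \eqref{eq:stat} has a solution satisfying
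\begin{itemize}
\item $V\in W^{2,p}_\nu(\Omega)$ for all $p\in(1,\infty)$,
\item $\bU=\bk_i(V)$ on $\Omega_i$ for $i=1,2$,
\item $\|V-\oV\|_\infty<\varepsilon$ and $\sum_{i=1}^2\|\bU-\bk_i(\oV)\|_{L^\infty(\Omega_i)}<\Lambda\varepsilon$.
\end{itemize}
\end{theorem}

\begin{rem}
If $0<|\Omega_2|<|\Omega|$ and $\varepsilon$ is small, then $\bU$ takes its values in two disjoint closed balls, each on a set of positive measure. Hence $\bU$ has no continuous representative. In \cite{CMKS}, the set $\Omega_2$ is the complement in $\Omega$ of the closure of an open set, which is a special case of our setting.
\end{rem}

\subsection{Stability of discontinuous stationary solutions}

\begin{assumption}\label{ass:stab}
We have $s(\bA_1)<0$, $s(\bA_2)<0$, and
\begin{equation}\label{eq:modes}
s(\bM_1-\gamma\mu_k\bE)<0\qquad\text{for all }k\geq0.
\end{equation}
\end{assumption}

Since $\det(\bM_1-m\bE)=\det\bM_1-m\det\bA_1$, this implies Assumption \ref{ass:nondeg}.

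\begin{rem}\label{rem:compare}
The hypotheses in \cite{CMKS} are $s(\bA_1)<0$, $s(\bA_2)<0$, $s(\bM_1)<0$ and $\gamma\geq\gamma_0$, together with $d_1,d_2<0$ for nonlinear stability. By Lemma \ref{lem:matrix} below, the first three inequalities give \eqref{eq:modes} for all $\gamma\geq m_0/\mu_1$, where $m_0$ is explicit and depends only on $\bM_1$.

Moreover, \eqref{eq:modes} holds above \emph{any} threshold $\gamma_0$ allowed in \cite[Assumption~2.9]{CMKS}. That threshold is defined so that $\gamma\bE\Delta_\nu+\bM_1-\lambda$ is invertible for ${\rm Re}\,\lambda\geq0$. If \eqref{eq:modes} failed, an eigenvector $\bxi$ of $\bM_1-\gamma\mu_k\bE$ would give the element $\bxi\Phi_k$ of the kernel for such a $\lambda$. Thus the two theorems below contain \cite[Thms.~2.11 and 2.13]{CMKS}.
\end{rem}

Solutions of evolution problems are understood in the mild sense. Let $X_T$ be the Banach space of those $\bz\in C([0,T],L^2(\Omega)^{n+1})$ for which the norm $\sup_{t\leq T}\|\bz(t)\|_\infty$ is finite. For $\bz,\bH\in X_T$, the equation
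\begin{equation}\label{eq:H}
\bz_t=\gamma\bE\Delta_\nu\bz+\bH
\end{equation}
means that
\begin{equation}\label{eq:mild}
\bz(t)=S(t)\bz(0)+\int_0^tS(t-s)\bH(s)\ds,\qquad S(t)={\rm diag}\big(\bI,e^{t\gamma\Delta_\nu}\big).
\end{equation}
The integral is taken in $L^2$. By duality, its $L^\infty$-norm is at most the integral of the $L^\infty$-norms. System \eqref{eq:sys} is the case $\bz=(\bu,v)$, $\bH=\bF(\bz)$, and every stationary solution is a mild solution.

The linearisation of \eqref{eq:sys} at a stationary solution $\bZ$ is
\[
\cL=\gamma\bE\Delta_\nu+\bF'(\bZ(x)).
\]
It is a bounded perturbation of the generator of $S(t)$. Its semigroup $e^{t\cL}$ is obtained by iterating \eqref{eq:mild} with $\bH=\bF'(\bZ)\bz$, so it is given by the same series in all the spaces $L^p(\Omega)^{n+1}$.

\begin{theorem}[Linear stability]\label{thm:lin}
Let Assumptions \ref{ass:branch} and \ref{ass:stab} hold. There are $r,\delta_0,\kappa>0$ and $K\geq1$, independent of $\Omega_2$, such that for every stationary solution $\bZ$ with
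\begin{equation}\label{eq:close}
|\Omega_2|<\delta_0\qquad\text{and}\qquad|\bZ-\bZ_i|\leq r\quad\text{a.e. on }\Omega_i,\quad i=1,2,
\end{equation}
we have
\[
\|e^{t\cL}\bz_0\|_p\leq Ke^{-\kappa t}\|\bz_0\|_p\qquad\text{for all }t\geq0,\quad p\in[1,\infty],\quad\bz_0\in L^p(\Omega)^{n+1}.
\]
\end{theorem}

\begin{theorem}[Nonlinear stability]\label{thm:nonlin}
Under the assumptions of Theorem \ref{thm:lin}, let $\bZ$ be a stationary solution satisfying \eqref{eq:close}. If $\|\bw_0-\bZ\|_\infty\leq r/K$, then system \eqref{eq:sys} has a unique global mild solution $\bw=(\bu,v)$ with $\bw(0)=\bw_0$, and
\[
\|\bw(t)-\bZ\|_\infty\leq Ke^{-\kappa t}\|\bw_0-\bZ\|_\infty\qquad\text{for all }t\geq0.
\]
\end{theorem}

The solutions from Theorem \ref{thm:ex} satisfy \eqref{eq:close} as soon as $(1+\Lambda)\varepsilon\leq r$ and $|\Omega_2|<\min(\delta,\delta_0)$.

\section{Construction of discontinuous stationary solutions}\label{sec:constr}

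\begin{proof}[Proof of Theorem \ref{thm:ex}]
Put $h_i(y)=g(\bk_i(y),y)$ and $q=N+1$, so that $W^{2,q}(\Omega)\subset C(\oo)$. For $V\in W^{2,q}_\nu(\Omega)$ near the constant $\oV$ and for $\chi\in L^q(\Omega)$, define
\[
\Psi(V,\chi)=\gamma\Delta_\nu V+(1-\chi)h_1(V)+\chi h_2(V)\in L^q(\Omega).
\]
The map $\Psi$ is of class $C^1$, because the maps $V\mapsto h_i(V)$ are of class $C^1$ with values in $C(\oo)$, and the product $L^q(\Omega)\times C(\oo)\to L^q(\Omega)$ is bounded and bilinear. We have $\Psi(\oV,0)=0$ and $\Psi_V(\oV,0)=\gamma\Delta_\nu+h_1'(\oV)$. Differentiating $\bff(\bk_1(y),y)=0$ gives $\bk_1'(\oV)=-\bA_1^{-1}\bB_1$, so the Schur formula yields
\[
h_1'(\oV)=d_1-\bC_1\bA_1^{-1}\bB_1=\det\bM_1/\det\bA_1\neq\gamma\mu_k\qquad\text{for all }k\geq0.
\]
Hence $\Psi_V(\oV,0):W^{2,q}_\nu(\Omega)\to L^q(\Omega)$ is injective. It is a compact perturbation of the isomorphism $\gamma(\Delta_\nu-1)$, so it is an isomorphism.

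By the implicit function theorem, the equation $\Psi(V,\chi)=0$ has a solution $V$ for every small $\chi\in L^q(\Omega)$, and $V\to\oV$ in $W^{2,q}(\Omega)$ as $\chi\to0$. Take for $\chi$ the characteristic function of $\Omega_2$, whose norm is $|\Omega_2|^{1/q}$, and set $\bU=\bk_i(V)$ on $\Omega_i$. Then \eqref{eq:stat} holds, and $\|V-\oV\|_\infty<\varepsilon$ if $|\Omega_2|$ is small enough. The bound for $\bU$ follows because $\bk_1$ and $\bk_2$ are Lipschitz on a fixed interval $[\oV-\varepsilon_0,\oV+\varepsilon_0]\subset\V$. Finally, $(1-\Delta_\nu)V$ is bounded, so (E) gives $V\in W^{2,p}_\nu(\Omega)$ for all finite $p>1$.
\end{proof}

\section{Linear stability}\label{sec:lin}

\subsection{The decay estimate}
We first check that the high Fourier modes of the constant state decay uniformly.

\begin{lemma}\label{lem:matrix}
If $s(\bA_1)<0$, then there are $m_0,c,C>0$, depending only on $\bM_1$, such that $|e^{t(\bM_1-m\bE)}|\leq Ce^{-ct}$ for all $m\geq m_0$ and $t\geq0$.
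\end{lemma}

\begin{proof}
The matrix $\bP=\int_0^\infty e^{s\bA_1^T}e^{s\bA_1}\ds$ is positive definite and satisfies $\bA_1^T\bP+\bP\bA_1=-\bI$. Put $\beta=|\bP\bB_1+\bC_1^T|$ and $m_0=\beta^2+|d_1|+1$. If $m\geq m_0$ and $\bz=(\bphi,\psi)$ solves $\bz'=(\bM_1-m\bE)\bz$, then
\[
\big(\bphi\cdot\bP\bphi+\psi^2\big)'\leq-|\bphi|^2+2\beta|\bphi||\psi|+2(d_1-m)\psi^2\leq-\tfrac12|\bz|^2.
\]
The quadratic form on the left is comparable to $|\bz|^2$ and does not depend on $m$, which proves the claim.
\end{proof}

The next proposition is the core of the paper. Its hypothesis on $\bH$ is only an inequality, so it covers linear and nonlinear equations at once.

\begin{prop}\label{prop:decay}
Let $\bM_1,\bM_2$ be real matrices satisfying Assumption \ref{ass:stab}. There are $\eta,\delta_0,\kappa>0$ and $K\geq1$, depending only on $\bM_1,\bM_2,\gamma$ and $\Omega$, with the following property. Suppose that $|\Omega_2|<\delta_0$, that $\bz,\bH\in X_T$ satisfy \eqref{eq:H}, and that for every $t\in[0,T]$
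\begin{equation}\label{eq:ineq}
|\bH-\bM_i\bz|\leq\eta|\bz|\qquad\text{a.e. on }\Omega_i,\quad i=1,2.
\end{equation}
Then $\|\bz(t)\|_\infty\leq Ke^{-\kappa t}\|\bz(0)\|_\infty$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Only finitely many $k$ satisfy $\gamma\mu_k<m_0$. Hence Assumption \ref{ass:stab} and Lemma \ref{lem:matrix} provide $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:exp}
|e^{t\bA_i}|+|e^{t(\bM_1-\gamma\mu_k\bE)}|\leq Ce^{-2\kappa t}\qquad\text{for }t\geq0,\quad i=1,2,\quad k\geq0.
\end{equation}
Let $\eta,\tau\in(0,1]$ be numbers to be chosen at the end. Constants $C$ depend only on $\bM_1,\bM_2,\gamma$ and $\Omega$, and constants $C_\tau$ may also depend on $\tau$. Write $\bz=(\bphi,\psi)$ and $a=\|\bz(0)\|_\infty$, and define
\[
[\by]_p=\sup_{0\leq t\leq T}e^{\kappa t}\|\by(t)\|_p .
\]
Note that $[\bz]_\infty<\infty$ and that
\begin{equation}\label{eq:conv}
e^{\kappa t}\int_0^te^{-2\kappa(t-s)}\|\by(s)\|_p\ds\leq\kappa^{-1}[\by]_p.
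\end{equation}

\emph{Step 1: the ordinary differential equations.} On $\Omega_i$ we have $\bphi_t=\bA_i\bphi+\bB_i\psi+\bR$ with $|\bR|\leq\eta|\bz|$. Variation of constants, \eqref{eq:exp} and \eqref{eq:conv} give
\begin{equation}\label{eq:one}
[\bphi]_\infty\leq C\big(a+[\psi]_\infty+\eta[\bz]_\infty\big).
\end{equation}

\emph{Step 2: the heat equation.} By \eqref{eq:ineq}, we have $|\bH|\leq C|\bz|$. For $t\geq\tau$, we restart formula \eqref{eq:mild} at time $t-\tau$ and apply (H) to its last component:
\[
\|\psi(t)\|_\infty\leq C_\tau\|\psi(t-\tau)\|_2+C\int_{t-\tau}^t\|\bz(s)\|_\infty\ds.
\]
For $t\leq\tau$, formula \eqref{eq:mild} gives $\|\psi(t)\|_\infty\leq a+C\int_0^t\|\bz(s)\|_\infty\ds$. Multiplying by $e^{\kappa t}$ and using $\kappa\tau\leq1$, we obtain
\begin{equation}\label{eq:two}
[\psi]_\infty\leq C\big(a+\tau[\bz]_\infty\big)+C_\tau[\bz]_2.
\end{equation}

\emph{Step 3: the Fourier modes.} Put $\by=\bH-\bM_1\bz$. By \eqref{eq:ineq}, we have $|\by|\leq\eta|\bz|$ on $\Omega_1$ and $|\by|\leq C|\bz|$ on $\Omega_2$, so
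\[
[\by]_2\leq C\big(\eta+|\Omega_2|^{1/2}\big)[\bz]_\infty.
\]
By \eqref{eq:mild}, the coefficients $\bz_k=\int_\Omega\bz\Phi_k\dx$ and $\by_k=\int_\Omega\by\Phi_k\dx$ satisfy
\[
\bz_k'=(\bM_1-\gamma\mu_k\bE)\bz_k+\by_k.
\]
Variation of constants and \eqref{eq:exp} yield
\[
|\bz_k(t)|\leq Ce^{-2\kappa t}|\bz_k(0)|+C\int_0^te^{-2\kappa(t-s)}|\by_k(s)|\ds.
\]
We take the $\ell^2$-norm in $k$ and use the Minkowski inequality, the Parseval identity and \eqref{eq:conv}. The result is
\begin{equation}\label{eq:three}
[\bz]_2\leq Ca+C\big(\eta+|\Omega_2|^{1/2}\big)[\bz]_\infty.
\end{equation}

\emph{Conclusion.} Since $[\bz]_\infty\leq[\bphi]_\infty+[\psi]_\infty$, estimates \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} give
\[
[\bz]_\infty\leq C_\tau a+\Big(C\tau+C_\tau\big(\eta+|\Omega_2|^{1/2}\big)\Big)[\bz]_\infty.
\]
Choose first $\tau$ with $C\tau\leq1/4$, and then $\eta$ and $\delta_0$ with $C_\tau(\eta+\delta_0^{1/2})\leq1/4$. It follows that $[\bz]_\infty\leq2C_\tau a$.
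\end{proof}

\subsection{The linearised problem}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
The transposed matrices $\bM_1^T,\bM_2^T$ also satisfy Assumption \ref{ass:stab}. Take $\eta,\delta_0,\kappa,K$ for which Proposition \ref{prop:decay} holds for both pairs, and choose $r>0$ so that
\begin{equation}\label{eq:r}
|\bF'(\bxi)-\bM_i|\leq\eta\qquad\text{whenever }|\bxi-\bZ_i|\leq2r,\quad i=1,2.
\end{equation}
By \eqref{eq:close}, the function $\bH=\bF'(\bZ)\bz$ satisfies \eqref{eq:ineq}. This proves the theorem for $p=\infty$.

The same argument applies to the $L^2$-adjoint $\cL^*=\gamma\bE\Delta_\nu+\bF'(\bZ)^T$. Thus, for bounded $\bz_0$ and $\by$,
\[
\Big|\int_\Omega e^{t\cL}\bz_0\cdot\by\dx\Big|=\Big|\int_\Omega\bz_0\cdot e^{t\cL^*}\by\dx\Big|\leq Ke^{-\kappa t}\|\bz_0\|_1\|\by\|_\infty.
\]
By density, this proves the theorem for $p=1$. The Riesz--Thorin theorem, applied to each entry of the operator matrix $e^{t\cL}$, gives the remaining values of $p$, after $K$ is multiplied by a factor depending only on $n$.
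\end{proof}

\section{Nonlinear stability}\label{sec:nonlin}

\begin{proof}[Proof of Theorem \ref{thm:nonlin}]
We keep the constants of the preceding proof. The function $\bw$ solves \eqref{eq:sys} if and only if $\bz=\bw-\bZ$ solves \eqref{eq:H} with $\bH=\bF(\bZ+\bz)-\bF(\bZ)$. For $x\in\Omega_i$ and $\bxi\in\R^{n+1}$, put
\[
\bR(x,\bxi)=\bF(\bZ(x)+\bxi)-\bF(\bZ(x))-\bM_i\bxi,\qquad
\bG(x,\bxi)=\bM_i\bxi+\bR\big(x,\pi(\bxi)\big),
\]
where $\pi$ is the nearest point projection onto the ball $\{|\bxi|\leq r\}$. By \eqref{eq:close} and \eqref{eq:r}, the function $\bR(x,\cdot)$ is $\eta$-Lipschitz on this ball, and it vanishes at the origin. Therefore $\bG(x,\cdot)$ is globally Lipschitz, uniformly in $x$, and
\[
|\bG(x,\bxi)-\bM_i\bxi|\leq\eta|\bxi|\qquad\text{for a.e. }x\in\Omega_i\text{ and all }\bxi\in\R^{n+1}.
\]
Picard iteration in $X_T$ gives, for every $T$, a unique solution of \eqref{eq:H} with $\bH=\bG(\cdot,\bz)$ and $\bz(0)=\bw_0-\bZ$. By Proposition \ref{prop:decay},
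\[
\|\bz(t)\|_\infty\leq Ke^{-\kappa t}\|\bw_0-\bZ\|_\infty\leq r\qquad\text{for all }t\geq0.
\]
Hence $\pi(\bz)=\bz$, and $\bw=\bZ+\bz$ is a global solution of \eqref{eq:sys} with the required decay. It is the only solution in $X_T$ by the Gr\"onwall inequality, because $\bF$ is Lipschitz on bounded sets.
\end{proof}

\begin{rem}
In \cite{CMKS}, the initial value $v(0)$ is continuous, and solutions are sought with $\bu\in C([0,T],L^\infty(\Omega)^n)$ and $v\in C([0,T],C(\oo))$. Such solutions belong to $X_T$, so they coincide with ours. Conversely, our solution lies in this class when $v(0)\in C(\oo)$. Indeed, $\bu$ is Lipschitz in time with values in $L^\infty(\Omega)^n$. The Neumann heat semigroup is strongly continuous on $C(\oo)$ and maps $L^2(\Omega)$ boundedly into $C(\oo)$ for positive times. So the right-hand side of \eqref{eq:mild} for $v$, with the integral restricted to $s\leq t-h$, belongs to $C([0,T],C(\oo))$, and it converges uniformly to $v$ as $h\to0$.
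\end{rem}

\section{Examples}\label{sec:ex}

\subsection{One ordinary differential equation}
Let $n=1$, $\bA_1<0$, $\bA_2<0$ and $s(\bM_1)<0$. For every $m\geq0$, the matrix $\bM_1-m\bE$ has trace ${\rm tr}\,\bM_1-m<0$ and determinant $\det\bM_1-m\bA_1>0$. Thus all three theorems hold for every $\gamma>0$, whatever the signs of $d_1$ and $d_2$. In particular, they apply to the FitzHugh--Nagumo model of \cite[Sec.~7]{CMKS} when $\bZ_1$ and $\bZ_2$ lie on the two decreasing parts of the cubic nullcline.

\subsection{Dependence on the domain}
Our threshold $m_0/\mu_1$ depends on the shape of $\Omega$. The threshold in \cite[Lemma~4.1]{CMKS} is written as a function of $|\Omega|$, but it is obtained from the Poincar\'e inequality and must also be read as depending on $\Omega$. The following example shows that the volume alone is not enough. Let $n=2$ and
\[
\bM=\begin{pmatrix}0&1&0\\-6&-1&1\\-1&4&0\end{pmatrix}.
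\]
The characteristic polynomials of the upper left $2\times2$ block, of $\bM$, and of $\bM-\bE$ are
\[
\lambda^2+\lambda+6,\qquad\lambda^3+\lambda^2+2\lambda+1,\qquad\lambda^3+2\lambda^2+3\lambda+7.
\]
By the Routh--Hurwitz criterion, the first two have all their roots in the open left half-plane, and the third has a root with positive real part.

Take two distinct points $\bZ_1,\bZ_2$ with the same last coordinate, and a smooth $\bF$ equal to $\bM(\bxi-\bZ_i)$ near $\bZ_i$. The solution from Theorem \ref{thm:ex} is then $\bZ=\bZ_i$ on $\Omega_i$, and $\cL=\gamma\bE\Delta_\nu+\bM$ for every $\Omega_2$. This solution is linearly unstable when $\gamma=1/\mu_1$. For $N\geq2$, this value of $\gamma$ is arbitrarily large on elongated ellipsoids of volume one.

\end{document}
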